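\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\baselineskip=17pt

\title[A short proof of the You--Yuan theorem]{A short proof of the You--Yuan theorem on the least $\lambda$-strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
You and Yuan proved that if $\kappa$ is supercompact and $\delta<\kappa$ is a regular cardinal carrying a $\lambda$-complete uniform ultrafilter, then Radin forcing can make $\kappa$ the least $\lambda$-strongly compact cardinal and give it cofinality $\delta$. We derive this from the Prikry property, without iterating ultrapowers or lifting embeddings. The proof shows that every $\kappa$-complete ultrafilter of the ground model extends to a $\lambda$-complete ultrafilter in the Radin extension.
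\end{abstract}

\subjclass[2010]{03E35, 03E55}
\keywords{$\lambda$-strongly compact cardinal, Cofinality, Prikry property, Radin forcing}
\maketitle

\section{Introduction}

The $\lambda$-strongly compact cardinals of Bagaria and Magidor \cite{BMgroup,BMomega} (see Definition \ref{def:sc}) arise by weakening the completeness required of the ultrafilters that witness strong compactness. Unlike a strongly compact cardinal, the least such cardinal can be singular. Starting from a supercompact cardinal, Bagaria and Magidor \cite[Theorem 6.1]{BMgroup} used Radin forcing to make the least $\omega_1$-strongly compact cardinal singular of measurable cofinality.

You and Yuan \cite{YY} then determined which cofinalities are possible. Their main theorem says that if $\kappa$ is supercompact and $\delta<\kappa$ is regular and $\lambda$-measurable, then in a Radin extension $\delta$ is still $\lambda$-measurable, $\kappa$ is the least $\lambda$-strongly compact cardinal, and $\cf(\kappa)=\delta$. They also showed that no other kind of cofinality can occur. Their proof of the main theorem builds a transfinite iterated ultrapower guided by the generic sequence, checks by Mitchell's criterion that it produces a Radin generic over the last model, and lifts the iteration map.

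In this paper, we prove their theorem (Theorem \ref{thm:main}) with the same forcing, by writing down the required ultrafilters directly. The verification consists of two short claims. Of the theory of Radin forcing we use only the Prikry property, the preservation of cardinals and the order type of the generic club. The argument also gives a little more. Every $\kappa$-complete ultrafilter extends, any measure sequence of length $\delta$ will do, and once such a sequence is given $\kappa$ need only be strongly compact.

The method has precedents. The idea of defining ultrafilters from direct extensions and averaging them over an ultrafilter on the new cofinality goes back to the construction of indecomposable ultrafilters by Ben-David and Magidor \cite{BDM}; see \cite{JOR} for a global version of their result by Radin forcing. The lower parts of conditions are handled by the counting argument of L\'evy and Solovay \cite{LS}. Our contribution is to show that these two devices can replace the whole lifting argument.

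\subsection*{The structure of the paper}
Section \ref{sec:pre} fixes the definitions and states the classical results that we quote. Section \ref{sec:idea} explains the argument informally and compares it with the earlier ones. Section \ref{sec:main} contains the proofs.

\section{Preliminaries}\label{sec:pre}

The ground model is $V$, and $q\leq p$ means that $q$ is the stronger condition. Elementary embeddings are definable and have transitive targets. An ultrafilter over a cardinal $\delta$ is \emph{uniform} if all its members have size $\delta$. An ultrafilter over $\mathcal{P}_\kappa(\theta)=\{x\subseteq\theta\mid |x|<\kappa\}$ is \emph{fine} if it contains $\{x\mid \xi\in x\}$ for each $\xi<\theta$. An uncountable regular $\kappa$ is \emph{strongly compact} if $\mathcal{P}_\kappa(\theta)$ carries a $\kappa$-complete fine ultrafilter for every $\theta\geq\kappa$. Supercompact cardinals are strongly compact (see \cite[\S22]{Kana}).

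\subsection{$\lambda$-strongly compact cardinals}

We use the terminology of \cite{YY}.

\begin{definition}\label{def:sc}
Let $\lambda\leq\kappa$ be uncountable cardinals and let $\theta\geq\kappa$. We call $\kappa$ \emph{$\lambda$-strongly compact up to $\theta$} if there are an elementary $j:V\to M$ and a set $D\in M$ with
\[
\crit(j)\geq\lambda,\qquad j''\theta\subseteq D,\qquad M\models |D|<j(\kappa).
\]
We call $\kappa$ \emph{$\lambda$-strongly compact} if this holds for all $\theta\geq\kappa$, and \emph{$\lambda$-measurable} if it holds for $\theta=\kappa$.
\end{definition}

The next translation is standard and appears as \cite[Proposition 2.2]{YY}.

\begin{proposition}\label{prop:uf}
Let $\lambda\leq\delta$ be uncountable cardinals with $\delta$ regular. Then $\delta$ is $\lambda$-measurable exactly when there is a $\lambda$-complete uniform ultrafilter over $\delta$.
\end{proposition}

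\begin{proof}
Let $j:V\to M$ and $D$ witness $\lambda$-measurability. As $j(\delta)$ is regular in $M$, some $\beta<j(\delta)$ lies above $D\cap j(\delta)\supseteq j''\delta$. The ultrafilter $\{X\subseteq\delta\mid\beta\in j(X)\}$ is $\lambda$-complete and contains no bounded set, so it is uniform. Conversely, given such an ultrafilter $W$, take its ultrapower embedding $j$ and $D=[\mathrm{id}]_W$, which is an ordinal with $j''\delta\subseteq D<j(\delta)$.
\end{proof}

\subsection{Radin forcing}

We use the version in \cite[Section 6.1]{BMgroup} and \cite{YY}. A sequence $u$ of length $\lh(u)\geq1$ is \emph{derived from} $j:V\to M$ if $u(0)=\crit(j)$ and, for $0<\alpha<\lh(u)$, we have $u\upharpoonright\alpha\in M$ and
\[
u(\alpha)=\{A\subseteq V_{u(0)}\mid u\upharpoonright\alpha\in j(A)\}.
\]
Put $\kappa(u)=u(0)$. Put $\mathcal{F}(u)=\bigcap_{0<\alpha<\lh(u)}u(\alpha)$ if $\lh(u)>1$, and $\mathcal{F}(u)=\{\emptyset\}$ if $\lh(u)=1$. Thus $\kappa(u)$ is measurable, and $\mathcal{F}(u)$ is closed under intersections of fewer than $\kappa(u)$ sets.

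Let $U_0$ be the class of derived sequences and let $U_{n+1}=\{u\in U_n\mid U_n\cap V_{\kappa(u)}\in u(\alpha)\text{ whenever }0<\alpha<\lh(u)\}$. A \emph{measure sequence} is a member of $U_\infty=\bigcap_{n<\omega}U_n$.

\begin{definition}\label{def:radin}
For a measure sequence $u$, a condition in $R_u$ is a finite sequence $p=\langle(u_0,A_0),\dots,(u_n,A_n)\rangle$ such that $u_n=u$, each $u_i$ is in $U_\infty$, each $A_i\subseteq U_\infty$ is in $\mathcal{F}(u_i)$, and $(u_i,A_i)\in V_{\kappa(u_{i+1})}$ for $i<n$. The sequences $u_i$ are said to \emph{occur} in $p$.

A condition $q$ satisfies $q\leq p$ if
\begin{enumerate}
\item every $u_i$ occurs in $q$, and
\item for every pair $(w,B)$ of $q$, if $i$ is least with $\kappa(w)\leq\kappa(u_i)$, then $w\in A_i\cup\{u_i\}$ and $B\subseteq A_i$.
\end{enumerate}
If moreover no new sequence occurs in $q$, then $q$ is a \emph{direct extension} of $p$.
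\end{definition}

If $v\neq u$ occurs in $p\in R_u$, let $p|v\in R_v$ be the initial segment of $p$ that ends with the pair containing $v$. Three properties can be read off the definition of the order.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{o:a} If $q\leq p$ and $v\neq u$ occurs in $p$, then $q|v\leq p|v$.
\item\label{o:b} If $s\cat r\in R_u$ and $t\leq s$ in $R_v$, then $t\cat r\in R_u$ and $t\cat r\leq s\cat r$.
\item\label{o:c} If $q\leq p=s\cat(u,A)$, and $v\neq u$ occurs in $q$ with $\kappa(v)\geq\kappa(w)$ for all $w$ occurring in $s$, then $(q|v)\cat(u,A)\leq p$. Here $s$ may be empty.
\end{enumerate}

For a generic $G\subseteq R_u$, the \emph{generic sequence} $g_0,g_1,\dots$ lists the $v\neq u$ that occur in members of $G$, in increasing order of $\kappa(v)$. Let $C_G$ be the set of all $\kappa(g_\alpha)$. The following classical theorem is all that we quote about measure sequences and Radin forcing.

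\begin{theorem}[{\cite{Radin}; see \cite[Section 5.1]{Gitik}}]\label{thm:radin}
If $\kappa$ is supercompact and $0<\delta<\kappa$, there is a measure sequence $u$ with $\kappa(u)=\kappa$ and $\lh(u)=\delta$. For any measure sequence $u$ of length at least $2$, the following hold.
\begin{enumerate}
\item (Prikry property) Given $p\in R_u$ and a sentence of the forcing language, some direct extension of $p$ decides the sentence.
\item $R_u$ preserves cardinals and forces that $C_G$ is a club subset of $\kappa(u)$.
\item If $\lh(u)<\kappa(u)$ is an uncountable cardinal, then some condition of the form $\langle(u,C)\rangle$ forces that $C_G$ has order type $\lh(u)$.
\end{enumerate}
\end{theorem}

\section{Main idea of the consistency result (Theorem \ref{thm:main})}\label{sec:idea}

Let $U$ be a $\kappa$-complete ultrafilter over a set $I$, let $W$ be a $\lambda$-complete uniform ultrafilter over $\delta$, and let $G$ add a Radin sequence $\langle g_\alpha\mid\alpha<\delta\rangle$ cofinal in $\kappa$.

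Both earlier proofs take $U$ to be a supercompactness measure, combine the ultrapowers by $U$ and $W$, and lift the resulting embedding. They therefore need a Radin generic over the target model. In the case $\lambda=\delta$ of Bagaria and Magidor, the ultrapower map of $W$ fixes all ordinals below $\delta$. In general it may be discontinuous at unboundedly many of them, and each discontinuity leaves a gap in the image of the generic sequence. The iterated ultrapowers of You and Yuan serve to fill these gaps.

We also combine $U$ with $W$, but we have no target model and hence no gaps. Fix $\alpha<\delta$ and a name $\dot X$ for a subset of $I$. To guess whether $x\in\dot X$, follow $G$ up to $g_\alpha$ and allow only direct extensions above $g_\alpha$. The Prikry property provides an answer for every $x$. The forcing up to $g_\alpha$ has size less than $\kappa$, so $U$ decides whether the guessed set is large. We declare $X$ large if this happens for $W$-almost all $\alpha$.

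A guess can be wrong, and it can depend on the name. But a condition in $G$ is finite, so any one statement true in $V[G]$, such as the disjointness of two sets, is respected by the guesses at all sufficiently large $\alpha$. Since $W$ is uniform, that is enough.

\section{Main Results}\label{sec:main}

We begin with the fact that will give minimality. In \cite[Fact 4.1]{YY} it is deduced from a theorem on square sequences of Cummings and Schimmerling \cite{CS}. We argue directly, using the familiar gluing of transversals of countable sets along a countably complete ultrafilter (see \cite{MS} for this kind of compactness).

\begin{fact}[Folklore]\label{fact:least}
Let $u$ be a measure sequence with $\lh(u)\geq2$ and let $G\subseteq R_u$ be generic. In $V[G]$, no $\gamma<\kappa(u)$ is $\omega_1$-strongly compact.
\end{fact}

\begin{proof}
Suppose $\gamma$ is a counterexample. Let $\langle\theta_n\mid n<\omega\rangle$ list the first $\omega$ points of $C_G$ above $\gamma$, and let $\theta=\sup_n\theta_n$. Then $\theta\in C_G\cup\{\kappa(u)\}$, so $\theta$ is inaccessible in $V$. The cardinal $\theta^+$ is the same in $V$ and $V[G]$. As $\gamma<\theta^+$, it is $\omega_1$-measurable in $V[G]$, where it therefore carries a countably complete uniform ultrafilter $E$.

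In $V$, choose distinct sets $a_\xi\subseteq\theta$ for $\xi<\theta^+$, and injections $e_\beta:\beta\to\theta$ for $\beta<\theta^+$. For $\xi<\beta<\theta^+$, the regularity of $\theta$ gives $\nu(\xi,\beta)<\theta$ such that $a_\xi$ differs below $\nu(\xi,\beta)$ from every $a_\eta$ with $\eta<\beta$ and $e_\beta(\eta)<e_\beta(\xi)$.

In $V[G]$, countable completeness gives for each $\xi<\theta^+$ an $n_\xi<\omega$ with
\[
B_\xi=\{\beta\in(\xi,\theta^+)\mid\nu(\xi,\beta)\leq\theta_{n_\xi}\}\in E.
\]
Suppose $\xi\neq\eta$ and $n_\xi=n_\eta=n$. Take $\beta\in B_\xi\cap B_\eta$, and assume by symmetry that $e_\beta(\eta)<e_\beta(\xi)$. Then $a_\xi\cap\theta_n\neq a_\eta\cap\theta_n$. So $\xi\mapsto(n_\xi,a_\xi\cap\theta_{n_\xi})$ injects $\theta^+$ into $\omega\times(V_\theta)^V$, a set of size $\theta$. This is a contradiction.
\end{proof}

For supercompact $\kappa$, clauses (1) and (3) below give \cite[Theorem 4.2]{YY}. The regularity of $\delta$ is assumed there too, and it is necessary because $\delta$ is to be a cofinality.

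\begin{theorem}\label{thm:main}
Let $\lambda\leq\delta<\kappa$ be uncountable cardinals, with $\delta$ regular and $\lambda$-measurable. Assume that $\kappa$ is supercompact, or only that $\kappa$ is strongly compact and $\kappa=\kappa(u)$ for some measure sequence $u$ of length $\delta$. Then there is a Radin generic extension $V[G]$ in which
\begin{enumerate}
\item $\delta$ is $\lambda$-measurable and $\cf(\kappa)=\delta$;
\item every $\kappa$-complete ultrafilter of $V$ extends to a $\lambda$-complete ultrafilter;
\item $\kappa$ is the least $\lambda$-strongly compact cardinal, and also the least $\omega_1$-strongly compact cardinal.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a measure sequence $u$ with $\kappa(u)=\kappa$ and $\lh(u)=\delta$, and a condition $p_0=\langle(u,C)\rangle$ forcing that $C_G$ has order type $\delta$ (Theorem \ref{thm:radin}). Shrink $C$ so that $\kappa(v)>\delta$ for all $v\in C$. Let $G\subseteq R_u$ be generic with $p_0\in G$, and let $\langle g_\alpha\mid\alpha<\delta\rangle$ be its generic sequence. In $V$, fix a $\lambda$-complete uniform ultrafilter $W$ over $\delta$.

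\medskip
\emph{Proof of (1).} If $p\leq p_0$, then $\kappa(v)>\delta$ for every $v$ occurring in $p$. So any $\delta$ many direct extensions of $p$ have a common direct extension, obtained by intersecting their sets coordinatewise. By the Prikry property,
\begin{equation}\label{eq:prikry}
\text{if $p\leq p_0$, any $\delta$ many sentences are decided by one direct extension of $p$.}
\end{equation}
Hence $G$ adds no subset of $\delta$, and so no subset of $\delta\times\delta$. It follows that in $V[G]$ the cardinal $\delta$ is regular and $W$ is a $\lambda$-complete uniform ultrafilter. Since $C_G$ is cofinal in $\kappa$ of order type $\delta$, this proves (1).

\medskip
\emph{Proof of (2).} In $V$, let $U$ be a $\kappa$-complete ultrafilter over a set $I$. For a measure sequence $v\in V_\kappa$ and $s\in R_v$, write
\[
s\Vdash^*\varphi\quad\text{if some condition of the form $s\cat(u,A)$ forces $\varphi$.}
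\]
If $s\Vdash^*\varphi$ and $s\Vdash^*\psi$, then $s\Vdash^*\varphi\wedge\psi$, because $\mathcal{F}(u)$ is a filter. If $s\Vdash^*\varphi$ and $t\leq s$ in $R_v$, then $t\Vdash^*\varphi$ by \ref{o:b}. For $\alpha<\delta$, put
\[
G_\alpha=\{p|g_\alpha\ :\ p\in G\text{ and $g_\alpha$ occurs in }p\}.
\]
This is a nonempty subset of $R_{g_\alpha}$, and it is directed by \ref{o:a}. Moreover, if $\varphi$ is true in $V[G]$, then
\begin{equation}\label{eq:truth}
\text{for all sufficiently large $\alpha<\delta$ there is $s\in G_\alpha$ with $s\Vdash^*\varphi$.}
\end{equation}
Indeed, let $p\in G$ force $\varphi$, and let $(u,A)$ be its last pair. Suppose $\alpha$ exceeds the finitely many $\beta$ for which $g_\beta$ occurs in $p$. Take $q\leq p$ in $G$ in which $g_\alpha$ occurs. By \ref{o:c} we have $(q|g_\alpha)\cat(u,A)\leq p$, so $s=q|g_\alpha$ works.

Names for subsets of $I$ will be subsets of $\{\check x\mid x\in I\}\times R_u$. Say that $s$ \emph{accepts} such a name $\dot X$ if
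\[
\{x\in I\mid s\Vdash^*\check x\in\dot X\}\in U.
\]
This relation is a set in $V$. In $V[G]$, define
\[
U^*=\bigl\{\dot X^G\ \bigm|\ \{\alpha<\delta\mid\text{some $s\in G_\alpha$ accepts $\dot X$}\}\in W\bigr\}.
\]
If $X\in U$, then every $s$ accepts $\check X$. Thus $U\subseteq U^*$.

\begin{claim}\label{cl:meet}
If $X,Y\in U^*$, then $X\cap Y\neq\emptyset$.
\end{claim}

\begin{proof}
Let $\dot X$ and $\dot Y$ witness that $X,Y\in U^*$, and suppose $X\cap Y=\emptyset$. By \eqref{eq:truth} and the uniformity of $W$, there are $\alpha<\delta$ and $s_0,s_1,s_2\in G_\alpha$ such that $s_0$ accepts $\dot X$, $s_1$ accepts $\dot Y$, and $s_2\Vdash^*\dot X\cap\dot Y=\emptyset$. Any two members of $U$ meet, so there is $x\in I$ with $s_0\Vdash^*\check x\in\dot X$ and $s_1\Vdash^*\check x\in\dot Y$. A common extension $s\in G_\alpha$ of $s_0,s_1,s_2$ then satisfies
\[
s\Vdash^*\check x\in\dot X\ \wedge\ \check x\in\dot Y\ \wedge\ \dot X\cap\dot Y=\emptyset,
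\]
which is impossible.
\end{proof}

\begin{claim}\label{cl:fibre}
If $\mu<\lambda$ and $f:I\to\mu$ is in $V[G]$, then $f^{-1}\{\xi\}\in U^*$ for some $\xi<\mu$.
\end{claim}

\begin{proof}
Let $\dot f$ be a name for $f$ that every condition forces to be a function from $I$ to $\mu$. Let $\dot X_\xi=\{(\check x,p)\mid x\in I,\ p\Vdash\dot f(\check x)=\check\xi\}$, a name for $f^{-1}\{\xi\}$. Fix $\alpha<\delta$ and put $v=g_\alpha$. We show by density that some member of $G_\alpha$ accepts some $\dot X_\xi$.

Work in $V$. Let $p\leq p_0$ be any condition in which $v$ occurs, and write $p=s\cat r$ with $s=p|v$. By \ref{o:c}, $s\cat(u,C)\leq p_0$. For each $x\in I$, apply \eqref{eq:prikry} to this condition and the sentences $\dot f(\check x)=\check\xi$ for $\xi<\mu$. We obtain $t_x\leq s$ in $R_v$ and $\xi_x<\mu$ with
\[
t_x\Vdash^*\check x\in\dot X_{\xi_x}.
\]
Since $v\in V_\kappa$ and $\kappa$ is inaccessible, $|R_v\times\mu|<\kappa$. So $(t_x,\xi_x)$ takes a constant value $(t,\xi)$ on a set in $U$. By \ref{o:b}, $q=t\cat r$ extends $p$, and $q|v=t$ accepts $\dot X_\xi$.

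Some $p\leq p_0$ in which $v$ occurs belongs to $G$, and the conditions $q$ such that $q|v$ accepts some $\dot X_\xi$ are dense below it. So $G$ contains one of them. In $V[G]$ we may therefore choose, for each $\alpha<\delta$, an ordinal $h(\alpha)<\mu$ such that a member of $G_\alpha$ accepts $\dot X_{h(\alpha)}$. As $W$ is $\lambda$-complete in $V[G]$, the function $h$ takes a constant value $\xi$ on a set in $W$. Then $f^{-1}\{\xi\}\in U^*$.
\end{proof}

The two claims imply that $U^*$ is a $\lambda$-complete ultrafilter. First, $U^*$ contains exactly one of $X$ and $I\setminus X$ for each $X\subseteq I$. If $X\in U^*$ and $X\subseteq Y\subseteq I$, then $I\setminus Y\notin U^*$ by Claim \ref{cl:meet}, so $Y\in U^*$. Finally, let $\mu<\lambda$ and $X_\xi\in U^*$ for $\xi<\mu$. Define $f:I\to\mu+1$ by letting $f(x)$ be the least $\xi$ with $x\notin X_\xi$, or $\mu$ if there is none. For $\xi<\mu$ the set $f^{-1}\{\xi\}$ is disjoint from $X_\xi$, so it is not in $U^*$. By Claim \ref{cl:fibre}, $\bigcap_{\xi<\mu}X_\xi=f^{-1}\{\mu\}\in U^*$. This proves (2).

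\medskip
\emph{Proof of (3).} Given $\theta\geq\kappa$, take in $V$ a $\kappa$-complete fine ultrafilter over $I=\mathcal{P}_\kappa(\theta)^V$, and extend it to a $\lambda$-complete ultrafilter $U^*$ by (2). Let $j:V[G]\to M$ be the ultrapower by $U^*$ and let $D=[\mathrm{id}]_{U^*}$. Then $\crit(j)\geq\lambda$ by completeness, $j''\theta\subseteq D$ by fineness, and $M\models|D|<j(\kappa)$ because every member of $I$ has size less than $\kappa$. So $\kappa$ is $\lambda$-strongly compact in $V[G]$. Every $\lambda$-strongly compact cardinal is $\omega_1$-strongly compact, and by Fact \ref{fact:least} there is no $\omega_1$-strongly compact cardinal below $\kappa$. This proves (3).
\end{proof}

\begin{corollary}[\cite{YY}]
Let $\lambda\leq\delta<\kappa$, where $\lambda$ and $\kappa$ are supercompact and $\delta$ is regular. Then some forcing makes $\kappa$ the least $\lambda$-strongly compact cardinal and gives it cofinality $\delta$.
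\end{corollary}

\begin{proof}
A $\delta$-supercompactness embedding $j$ with critical point $\lambda$, together with $D=j''\delta$, shows that $\delta$ is $\lambda$-measurable. Apply Theorem \ref{thm:main}.
\end{proof}

To complete the characterization we include the converse. The argument is essentially that of You and Yuan.

\begin{proposition}[\cite{YY}]
If $\kappa$ is the least $\lambda$-strongly compact cardinal, then $\delta=\cf(\kappa)$ is $\lambda$-measurable.
\end{proposition}

\begin{proof}
For regular $\kappa$ this holds by definition. Otherwise fix an increasing sequence of cardinals $\vec\kappa=\langle\kappa_\alpha\mid\alpha<\delta\rangle$ cofinal in $\kappa$. Choose $\theta\geq\kappa$ so large that no cardinal in $[\lambda,\kappa)$ is $\lambda$-strongly compact up to $\theta$, and let $j:V\to M$ and $D$ witness that $\kappa$ is. Then $j(\kappa_\alpha)\leq|D|^M<j(\kappa)$ for all $\alpha<\delta$. The first inequality follows from the choice of $\theta$ if $\kappa_\alpha\geq\lambda$, and from $j(\kappa_\alpha)=\kappa_\alpha\subseteq D$ otherwise.

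Pick $\beta<j(\delta)$ with $|D|^M<j(\vec\kappa)(\beta)$. Then $\beta>j(\alpha)$ for all $\alpha<\delta$, so $\{X\subseteq\delta\mid\beta\in j(X)\}$ is a $\lambda$-complete uniform ultrafilter. In particular $\delta\geq\lambda$, and Proposition \ref{prop:uf} applies.
\end{proof}

\end{document}
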